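# Tight Bounds for First Order Stochastic Optimization with Oblivious Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the complexity of finding stationary points when stochastic gradients of variance $\sigma^2$ are further corrupted by independent noise $\xi$, of which we know only that $\Pr[\xi=0]\ge\alpha$. Diakonikolas, Karmalkar, Park and Tzamos reduced this problem to list-decodable mean estimation. Their reduction spends $(O(1)/\alpha)^{2/\eta}/\eta^5$ queries on each gradient of accuracy $\eta\sigma$, and they asked whether the exponential cost is needed. It is not. In every dimension, the underlying location estimation problem has sample complexity $\Theta\big(\frac{1-\alpha}{\alpha^2\eta^4}+\frac1{\eta^2}\big)$, attained in polynomial time.

We then characterize the optimization problem itself. For an $L$-smooth function with initial gap $\Delta$ and a target gradient norm $\epsilon\le\sigma$, the optimal list size is $\alpha^{-\Theta(\sigma^2/\epsilon^2)}$ and the optimal number of queries is $L\Delta\sigma^2\epsilon^{-4}\cdot\alpha^{-\Theta(\sigma^2/\epsilon^2)}$, up to constant factors. If $\xi$ is symmetric, a single solution can be found, and the optimal rate is $\epsilon^{-6+o(1)}$.

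## 1 Introduction

Gradient noise in machine learning is often heavy-tailed. Most guarantees for such noise still require it to be centered and to have a finite moment of some order above one. Diakonikolas, Karmalkar, Park and Tzamos [DKPT23] proposed a model with neither requirement, in which almost every gradient may be corrupted. They showed that optimization remains possible if the algorithm may return a list of candidates. However, each gradient step of their algorithm costs exponentially many queries in the inverse accuracy, and they gave no lower bound on the number of queries. This raises the following question:

> *How many queries does optimization with oblivious noise require, and which part of the cost has to be exponential?*

We first recall their model.

**Definition 1.1 (Oblivious Noise Oracle).** Let $f(x)=\mathbf E_\gamma f(\gamma,x)$ be a function on $\mathbb R^d$ with $\mathbf E\nabla f(\gamma,x)=\nabla f(x)$ and $\mathbf E\|\nabla f(\gamma,x)-\nabla f(x)\|^2\le\sigma^2$ for all $x$. On a query $x$, the oracle draws fresh independent $\gamma$ and $\xi\sim D_\xi$ and returns $\nabla f(\gamma,x)+\xi$. The unknown law $D_\xi$ does not depend on $x$ and satisfies $\Pr[\xi=0]\ge\alpha$.

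**Definition 1.2 (List-Decodable Stochastic Optimization).** Suppose $f$ is $L$-smooth and $f(0)-\min f\le\Delta$. Given the oracle, output a list containing a point $x$ with $\|\nabla f(x)\|\le\epsilon$.

An *$(\alpha,\beta,s)$-LDME algorithm* (list-decodable mean estimator) receives $m_{ME}$ samples $\mu+z+\xi$. Here $z$ is centered, independent of $\xi$, and satisfies $\mathbf E\|z\|^2\le\sigma^2$. With probability $1-\delta_{ME}$, the algorithm returns $s$ vectors, one of which is within $\beta$ of $\mu$.

### 1.1 Our Contributions

Throughout, $\alpha,\eta\in(0,1]$, $\delta\in(0,1/8]$, $\sigma>0$, and
$$n_{\alpha,\eta}:=\frac{1-\alpha}{\alpha^2\eta^4}+\frac1{\eta^2}.$$
Our first result improves the main theorem of [DKPT23].

**Theorem 1.3 (Reduction with Polynomial Overhead).** Suppose that a learner $\mathcal A_G$, given gradients with error at most $2\eta\sigma$, finds in time $T_G$ a point with $\|\nabla f(x)\|\le O(\eta\sigma)+\epsilon$. Let $\mathcal A_{ME}$ be an $(\alpha,\eta\sigma,s)$-LDME algorithm. Then
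$$m_{ME}+s\cdot O\big(T_G\,n_{\alpha,\eta}\log(T_G/\delta)\big)$$
queries suffice to find $s$ points, one of which has the same guarantee with probability $1-\delta_{ME}-\delta$. Apart from one call to $\mathcal A_{ME}$, the running time is $sT_G\cdot\mathrm{poly}(d,1/\alpha,1/\eta,\log(T_G/\delta))$.

The corresponding cost per candidate in [DKPT23, Theorem 1.4] is $\tilde O(T_G(O(1)/\alpha)^{2/\eta}/\eta^5)$. The improvement comes from the next theorem, which settles the open problem at the end of that paper.

**Theorem 1.4 (Noisy Location Estimation).** Suppose we have $n$ independent samples of each of $X=\mu+z+\xi$ and $Y=\mu'+z'+\xi'$ in $\mathbb R^d$. Here $\xi,\xi'\sim D_\xi$. The vectors $z,z'$ are centered, independent of $\xi,\xi'$, satisfy $\mathbf E\|z\|^2,\mathbf E\|z'\|^2\le\sigma^2$, and may have different laws. For every $d$, the least $n$ for which $t=\mu-\mu'$ can be estimated within $\eta\sigma$ with probability $1-\delta$ is
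$$\Theta\big(n_{\alpha,\eta}\log(1/\delta)\big).$$
The upper bound is attained in polynomial time. The lower bound holds even if $D_\xi$ is known.

The only exponential factor left in Theorem 1.3 is $s$. One might hope to remove it by sharing queries between candidates. We show that this is impossible, and so determine the complexity of the problem. In the next two theorems,
$$T:=L\Delta/\epsilon^2,\qquad \eta:=\min\{1,\epsilon/\sigma\}.$$
We assume that $T$ exceeds an absolute constant, and we require success with probability $2/3$.

**Theorem 1.5 (Complexity of List-Decodable Stochastic Optimization).** There are absolute constants $c,C>0$ such that the following hold.

(a) In every dimension, the problem can be solved with a list of size at most $\alpha^{-C/\eta^2}$ and at most $CT\eta^{-2}\alpha^{-C/\eta^2}$ queries.

(b) For every $S$ there is a dimension in which any algorithm solving the problem with $N$ queries and a list of size $S$ satisfies
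$$S\ge c\,\alpha^{-c/\eta^2}\qquad\text{and}\qquad N\ge c\,T\eta^{-2}\alpha^{-c/\eta^2}.$$

At $\alpha=1$ this is the classical bound $\Theta(T/\eta^2)$ of [ACD+23]. Part (a) shows that the classical rate, with a single output, persists as long as $1-\alpha$ is a small multiple of $\eta^2$. For $\alpha\le1/2$, a bound of the same form as (a), up to logarithmic factors, already follows from [DKPT23]. Their lower bound concerned only the list size and was $2^{\Omega(1/\eta)}$.

The query count printed in [DKPT23, Theorem 1.4] omits the factor $s$, although the algorithm there runs the learner once per candidate. Part (b) shows that this count must be read per candidate. Indeed, $m_{ME}=O(1/(\alpha\eta^2))$ is achievable by listing the averages of all subsets of $O(1/\eta^2)$ samples, and so a count without $s$ would contradict (b).

Finally, we study the cost of a single candidate in a setting where no list is needed.

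**Theorem 1.6 (Symmetric Oblivious Noise).** If $D_\xi$ is symmetric about the origin, then a single point with $\|\nabla f(x)\|\le\epsilon$ can be found in polynomial time with $O(Tn_{\alpha,\eta})$ queries. Conversely, in a suitable dimension, every algorithm for this task needs at least
$$\frac{\alpha\,T\,n_{\alpha,\eta}}{e^{C\sqrt{\log T}}\,\log^2(e/(\alpha\eta))}$$
queries, even if it knows $D_\xi$.

For fixed $\alpha<1$ and fixed $L,\Delta,\sigma$, the optimal rate is therefore $\epsilon^{-6+o(1)}$, compared with $\epsilon^{-4}$ when there is no oblivious noise.

### 1.2 Related Work

**Optimization with Heavy-tailed Noise.** We know of no earlier improvement of the bounds in [DKPT23]. We keep the architecture of their reduction and their batch-averaging list decoder. Lemma 5.3 below is a retuning of their list-size construction. Puchkin et al. [PGKG24] use smoothed medians for nearly symmetric noise, under assumptions on its density.

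**Lower Bounds for Stationary Points.** Chains of hidden directions and their combination with a soft projection are due to Carmon et al. [CDHS20]. Revealing a link of the chain only with small probability is due to Arjevani et al. [ACD+23]. We use these ideas, but their constructions need dimension polynomial in $T$, which is too large for Theorem 1.6. Bubeck and Mikulincer [BM20] asked whether much smaller dimension suffices. The low-dimensional lower bounds that we know for randomized algorithms have order $\sqrt T$; see [CBS23] and the tables in [ZSS26]. Our construction gives $T^{1-\theta}$ in dimension $O_\theta(\log^2T)$ for every $\theta>0$ (Remark 5.4).

**Robust Estimation.** Chen et al. [CCKL25] trade list size for accuracy when the inliers are Gaussian. Fourier methods handle additive contamination when the inlier law is known up to translation [KKLZ26, DIKL26]. In our problem that law is unknown and differs between the two samples.

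**Location Estimation.** Bounding a shift through confidence bands for two distribution functions goes back to Doksum and Sievers [DS76]. Our passage to higher dimensions is a form of $\ell_1$ decoding [CT05, DMT07].

### 1.3 Technical Overview

**Noisy Location Estimation in 1-D.** Centered noise can move the quantiles of a distribution a long way. After convolution with a Cauchy law of width $W\ge8\sigma$, however, it moves *every* quantile by at most $8\sigma^2/W$. We take $W\approx\sigma/\eta$, so that every quantile difference is a good estimate of $t$. The atom of $\xi$ guarantees a quantile at which the smoothed density is at least of order $\alpha/W$. That quantile can be estimated accurately from $O(n_{\alpha,\eta})$ samples. We need not locate it, because we can take the smallest upper confidence bound over all quantiles.

**Extension to Higher Dimensions.** We estimate many projections of $t$, tolerate failure on a small fraction of them, and recover $t$ by $\ell_1$ regression. This avoids a union bound over coordinates.

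**Hardness.** We hide one random key at each node of a tree. A stationary point can be found only after many leaf keys have been learned, and a query gives information about at most one new leaf key. For Theorem 1.5 we attach an independent tree to each of many indistinguishable candidate gradients. For Theorem 1.6 we make the leaf signal travel on rare large jumps, which the oblivious noise imitates. The imitation is effective only in low dimension, so all families of siblings at a given height reuse the same coordinates.

## 2 Preliminaries

**Basic Notation.** We write $\|\cdot\|$ for the Euclidean or operator norm. The letters $c,C$ denote positive absolute constants that may change from line to line. Running times may depend polynomially on the bit length of the samples.

**Facts.** We use the following standard inequalities [Tsy09, Chapter 2]. For laws $\mathbb P,\mathbb Q$ and an event $E$, we have $\mathrm{KL}\le\chi^2$ and
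$$\mathbb P(E)+\mathbb Q(E^c)\ge\tfrac12e^{-\mathrm{KL}(\mathbb P\|\mathbb Q)},\qquad \mathbb P(E)\le2\mathbb Q(E)+2\,\mathrm{KL}(\mathbb P\|\mathbb Q).\tag{1}$$
The second inequality holds because $(\sqrt{\mathbb P(E)}-\sqrt{\mathbb Q(E)})^2\le\int(\sqrt{d\mathbb P}-\sqrt{d\mathbb Q})^2\le\mathrm{KL}$.

We also use a multiset $\mathcal U\subseteq\{\pm1\}^d$, constructible in time $\mathrm{poly}(d)$, whose uniformly random element has 4-wise independent unbiased coordinates [ABI86].

## 3 Location Estimation

### 3.1 One Dimension

> **Algorithm 1: Smoothed quantile matching.**
> 1. Set $\tau=\eta/28$ and $\kappa=\alpha\tau^2$. Divide all samples by $\sigma/\tau$.
> 2. Let $\hat F_X(\theta)=\frac1n\sum_i\arctan(\theta-X_i)$, and define $\hat F_Y$ in the same way.
> 3. Minimize $\hat F_X^{-1}(q+2\kappa)-\hat F_Y^{-1}(q)$ over $q\in\kappa\mathbb Z\cap(-\frac\pi2,\frac\pi2-2\kappa)$, computing each inverse within $\tau^2$ by bisection.
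> 4. Return $\sigma/\tau$ times the minimum.

**Lemma 3.1.** If $d=1$ and $n\ge Cn_{\alpha,\eta}$, then Algorithm 1 has error at most $\eta\sigma$ with probability $1-10^{-4}$.

The proof uses two claims, both proved in Appendix A.

**Claim 3.2 (Bias).** If $\mathbf Ez=0$ and $\mathbf Ez^2\le\tau^2\le1/64$, then for all $y\in\mathbb R$,
$$\arctan(y-8\tau^2)\le\mathbf E\arctan(y+z)\le\arctan(y+8\tau^2).$$

**Claim 3.3 (Fluctuations).** For $n$ independent copies of any real random variable $X$,
$$\mathbf E\sup_\theta|\hat F_X(\theta)-\mathbf E\hat F_X(\theta)|\le32\sqrt{\mathbf E\min(1,X^2)/n}.$$

*Proof of Lemma 3.1.* We work in the rescaled units, where $z$ and $z'$ have variance at most $\tau^2$. The algorithm is invariant under a common translation of the samples, so we may assume $\mu'=0$.

We have $\mathbf E\min(1,(\xi+z)^2)\le1-\alpha+\tau^2$, and likewise for $z'$. Apply Claim 3.3 to $X-t$ and to $Y$. By Markov's inequality, both suprema are at most $\kappa$ with probability $1-10^{-4}$ once
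$$n\ge C\,\frac{1-\alpha+\tau^2}{\alpha^2\tau^4}.$$
This is $O(n_{\alpha,\eta})$, as one sees by separating the cases $\alpha\ge1/2$ and $\alpha<1/2$.

Let $F(\theta)=\mathbf E\arctan(\theta-\xi)$, which is strictly increasing. On the event above, Claim 3.2 gives, for all $\theta$,
$$F(\theta-t-8\tau^2)-\kappa\le\hat F_X(\theta)\le F(\theta-t+8\tau^2)+\kappa.$$
The same holds for $\hat F_Y$ with $t$ replaced by $0$.

Write $\theta_X=\hat F_X^{-1}(q+2\kappa)$ and $\theta_Y=\hat F_Y^{-1}(q)$. For every $q$ in the grid,
$$F(\theta_X-t+8\tau^2)\ge q+\kappa\ge F(\theta_Y-8\tau^2).$$
Hence $\theta_X-\theta_Y\ge t-16\tau^2$.

For the other direction, take the $q\in\kappa\mathbb Z$ with $F(0)-\kappa<q\le F(0)$. It lies in the grid because $|F(0)|\le(1-\alpha)\pi/2$. The atom of $\xi$ gives $|F(\theta)-F(0)|\ge\alpha|\theta|/2$ for $|\theta|\le1$. Therefore
$$F(\theta_X-t-8\tau^2)\le F(0)+3\kappa\le F(6\tau^2),\qquad F(\theta_Y+8\tau^2)\ge F(0)-2\kappa\ge F(-4\tau^2).$$
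For this $q$ we get $\theta_X-\theta_Y\le t+26\tau^2$. Including the bisection error, the minimum is within $28\tau^2$ of $t$. In the original units this is $\eta\sigma$. ∎

### 3.2 Proof of Theorem 1.4

*Algorithm.* Let $u$ be uniform in $\mathcal U$. For every $v$ we have $\mathbf E\langle u,v\rangle^2=\|v\|^2$ and $\mathbf E\langle u,v\rangle^4\le3\|v\|^4$. Hölder's inequality then gives $\mathbf E|\langle u,v\rangle|\ge\|v\|/\sqrt3$.

For all but a $2\cdot10^{-4}$ fraction of $u$, both $\langle u,z\rangle$ and $\langle u,z'\rangle$ have variance at most $(100\sigma)^2$. Also $\Pr[\langle u,\xi\rangle=0]\ge\alpha$ for every $u$. Project the same $O(n_{\alpha,\eta})$ samples on each $u$, and run Algorithm 1 with parameters $100\sigma$ and $\eta/1800$ to get $\hat t_u$.

Let $e_u=\hat t_u-\langle u,t\rangle$, and call $u$ *bad* if $|e_u|>\eta\sigma/18$. The expected fraction of bad $u$ is at most $3\cdot10^{-4}$. So with probability $0.97$ this fraction is at most $1/100$.

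Compute $\hat t\in\arg\min_{t'}\mathbf E_u|\hat t_u-\langle u,t'\rangle|$ by linear programming, and put $v=\hat t-t$. By optimality, the triangle inequality and Cauchy–Schwarz,
$$\begin{aligned}0\ge\mathbf E_u\big[|e_u-\langle u,v\rangle|-|e_u|\big]
&\ge\mathbf E|\langle u,v\rangle|-2\mathbf E\big[|\langle u,v\rangle|\mathbf 1_{\rm bad}\big]-\frac{\eta\sigma}9\\
&\ge\Big(\frac1{\sqrt3}-\frac15\Big)\|v\|-\frac{\eta\sigma}9.\end{aligned}$$
Thus $\|v\|\le\eta\sigma/3$.

We amplify as in [NY83]. Repeat independently $O(\log(1/\delta))$ times, and return an estimate that lies within $2\eta\sigma/3$ of more than half of the estimates. With probability $1-\delta$, more than half of the estimates are within $\eta\sigma/3$ of $t$. In that case such an estimate exists, and any such estimate has error at most $\eta\sigma$.

*Hardness.* It suffices to treat $d=1$. We give pairs of instances with $t=0$ and $t=3\eta\sigma$ that share $D_\xi$ and have $Y=\xi'$. By (1), distinguishing them needs $n\ge\log(1/(4\delta))/\mathrm{KL}$, where the divergence is between the two laws of $X$.

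Taking $\xi=0$ and $z\sim\mathcal N(0,\sigma^2)$ gives $\mathrm{KL}=9\eta^2/2$. This yields the term $1/\eta^2$.

For the other term, assume $\alpha<1$ and set
$$p=\frac{9\eta^2}{1+9\eta^2},\qquad W=\frac{3\eta\sigma}p,\qquad r=\frac{1-\alpha}{1+\alpha},\qquad\Pr[\xi=jW]=\alpha r^{|j|}\quad(j\in\mathbb Z).$$
In the first instance, $t=0$ and $z=0$. In the second, $t+z=W\cdot\mathrm{Ber}(p)$, so that $t=3\eta\sigma$ and $\mathbf Ez^2=\sigma^2$. Summing two geometric series gives
$$\chi^2(\xi+W\,\|\,\xi)=\frac{r^{-1}+r^2}{1+r}-1=\frac{4\alpha^2}{1-\alpha^2}.$$
The $\chi^2$ divergence between the two laws of $X$ is $p^2$ times this, which is at most $324\alpha^2\eta^4/(1-\alpha)$. ∎

## 4 Algorithmic Results for Stochastic Optimization

Oracle answers at $x$ and at $0$ form an instance of Theorem 1.4 with $t=\nabla f(x)-\nabla f(0)$. As in [DKPT23], a candidate $g$ for $\nabla f(0)$ therefore gives a candidate $g+\hat t$ for $\nabla f(x)$. Each estimate $\hat t$ below uses fresh samples.

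### 4.1 Proof of Theorem 1.3

Run $\mathcal A_{ME}$ on answers at $0$. For each of its $s$ outputs $g$, run $\mathcal A_G$ for time $T_G$ with the gradients $g+\hat t$. Compute each $\hat t$ with error $\eta\sigma$ and failure probability $\delta/T_G$.

With probability $1-\delta_{ME}$, some $g$ is within $\eta\sigma$ of $\nabla f(0)$. With probability $1-\delta$, all gradients in the run for that $g$ have error at most $2\eta\sigma$. The guarantee of $\mathcal A_G$ then applies. ∎

### 4.2 Proofs of the Upper Bounds in Theorems 1.5 and 1.6

To avoid the factor $\log T_G$ we use normalized gradient descent, with its standard analysis (see, e.g., [CM20]). Let $\epsilon'=\epsilon/70$.

**Lemma 4.1.** Given $g$ with $\|g-\nabla f(0)\|\le\epsilon'$, one can use $O(Tn_{\alpha,\eta})$ queries to find a point that satisfies $\|\nabla f(x)\|\le\epsilon$ with probability $0.9$.

*Proof.* Start from $x_0=0$. At $x_i$, use $O(n_{\alpha,\eta})$ queries to get $\hat g_i=g+\hat t$ with $\|\hat g_i-\nabla f(x_i)\|\le2\epsilon'$ with conditional probability $0.9$. Set $x_{i+1}=x_i-(\epsilon'/L)v_i$, where $v_i=\hat g_i/\|\hat g_i\|$ and $0/0=0$.

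We always have $\langle\nabla f(x_i),v_i\rangle\ge-\|\nabla f(x_i)\|$. When the estimate is accurate, this inner product is at least $\|\nabla f(x_i)\|-4\epsilon'$. By smoothness,
$$\mathbf E[f(x_i)-f(x_{i+1})]\ge\frac{\epsilon'}L\big(0.8\,\mathbf E\|\nabla f(x_i)\|-4.5\epsilon'\big).$$
Sum over $\lceil L\Delta/\epsilon'^2\rceil$ steps. A uniformly random iterate then has expected gradient norm at most $7\epsilon'=\epsilon/10$. Markov's inequality finishes the proof. ∎

*Proof of Theorem 1.5(a).* Let $k=\lceil C/\eta^2\rceil$. By Chebyshev's inequality, the average of $k$ answers at $0$ is within $\epsilon'$ of $\nabla f(0)$ with probability at least $0.99\alpha^k$.

Take $s=1$ such average if $\alpha^k\ge0.95$, and $s=\lceil3\alpha^{-k}\rceil$ independent averages otherwise. In both cases $s\le\alpha^{-Ck}$, and some average is accurate with probability $0.94$. Apply Lemma 4.1 to each average. The query bound follows from
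$$n_{\alpha,\eta}\le\eta^{-2}\alpha^{-2}\big(1+(1-\alpha)/\eta^2\big)\le\eta^{-2}\alpha^{-3/\eta^2}.\qquad∎$$

*Proof of the upper bound in Theorem 1.6.* If $D_\xi$ is symmetric, then answers at $0$ and negated independent answers at $0$ form an instance of Theorem 1.4 with $t=2\nabla f(0)$. This gives the vector $g$ for Lemma 4.1 with probability $0.9$. ∎

## 5 Hardness Results for Stochastic Optimization

We work in normalized units, with noise level $\sigma_0=\sigma/(2\epsilon)$. Suppose that $f$ is $L_0$-smooth, has initial gap $\Delta_0$, and satisfies
$$4L_0\Delta_0\le T.\tag{2}$$
Then the function $x\mapsto\frac{4\epsilon^2L_0}{L}f\big(\frac{Lx}{2\epsilon L_0}\big)$ is $L$-smooth and has gap at most $\Delta$. Its gradients are $2\epsilon$ times those of $f$. It therefore suffices to prove hardness of finding a point with $\|\nabla f\|<1$.

### 5.1 A Tree of Hidden Keys

Fix integers $m\ge2$ and $H,\ell\ge1$. No constant below depends on them.

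**Switches.** Fix two smooth nondecreasing functions.

- The step $b:\mathbb R\to[0,1]$ equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$.
- The ramp $B:\mathbb R\to[0,6]$ has $B'=2$ on $[-1,1]$ and $B'=0$ outside $[-2,2]$.

For $y\in\mathbb R^m$ and $i\in[m]$, let
$$e_i(y)=\sum_{l<i}(3-y_l)_+^3+(y_i-1)_+^3,\qquad w_i(y)=1-b(e_i(y)).$$
On the set $E_i=\{e_i<1\}$ we have $y_i<2$ and $y_l>2$ for all $l<i$. So the sets $E_i$ are disjoint. Outside $E_i$, the function $w_i$ vanishes together with its first two derivatives. Inside $E_i$, we have $\|\nabla e_i\|\le3$ and $\|\nabla^2e_i\|\le6$. Hence $\|\nabla w_i\|$ and $\|\nabla^2w_i\|$ are bounded by a constant $C_w$. Note also that
$$\partial_lw_i(y)=0\quad\text{unless}\quad1<y_l<3.\tag{3}$$

Fix a smooth nondecreasing function $a$ that is $0$ on $(-\infty,1/2]$, is constant on $[4,\infty)$, and has $a'\ge7C_w+4$ on $[1,3]$. Put $K=\sup a+7$ and $r_h=(Km)^{h/2}$.

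For a large constant $R$, let $\Pi:\mathbb R^\ell\to\mathbb R^\ell$ be a smooth radial $1$-Lipschitz map with $\Pi(x)=x$ for $\|x\|\le R$, with $\|\Pi(x)\|\le2R$ everywhere, and with second derivative bounded by a constant.

**Keys.** Take the complete $m$-ary tree of height $H$, with leaves at height $0$. Write $\nu1,\dots,\nu m$ for the children of $\nu$. The variable $x$ consists of blocks $x_{h,i}\in\mathbb R^\ell$ for $0\le h<H$ and $i\in[m]$, so its dimension is $Hm\ell$.

Each non-root node $\nu$ has an independent uniform key $u_\nu\in\{\pm\ell^{-1/2}\}^\ell$. If $\nu$ has height $h$ and is an $i$-th child, let
$$y_\nu(x)=\langle u_\nu,\Pi(x_{h,i}/r_h)\rangle.$$

**The function.** For a leaf, set $\Phi_\nu=0$ and $\beta_\nu=1$. For a node of height $h+1$, set
$$\Phi_\nu=\sum_{i=1}^m\Big[r_h^2\,a(y_{\nu i})+w_i(y_{\nu1},\dots,y_{\nu m})\,\Psi_{\nu i}\Big],\qquad\beta_\nu=b\Big(\frac1m\sum_{i=1}^mb(y_{\nu i})\Big).$$
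Here, for a non-root node $\nu$ of height $h$,
$$\Psi_\nu=\Phi_\nu+r_h^2\,\beta_\nu B(y_\nu).$$
Finally, let $\Phi=\Psi_{\rm root}=\Phi_{\rm root}$. Informally, the switches $w_i$ select the first unfinished child. The factor $\beta_\nu$ exposes the key of $\nu$ once most of its children are finished.

Let $\omega_\nu$ be the product of the switches on the path from the root to $\nu$. The part of $\Phi$ that exposes leaf keys is
$$\Lambda=\sum_{\text{leaves }\nu}\omega_\nu B(y_\nu).$$

**Lemma 5.1 (Geometry).** For any keys of norm at most one,
$$0\le\Phi\le r_H^2,\qquad\|\nabla\Phi\|\le Cr_H,\qquad\|\nabla^2\Phi\|\le CH,\qquad0\le\Lambda\le6,\qquad\|\nabla\Lambda\|\le C.$$
For unit keys, $\|x-\nabla\Phi(x)\|<1$ implies $y_\nu(x)\ge3$ for every child $\nu$ of the root.

We use $M$ independent trees, with functions $\Phi^i$ and $\Lambda^i$ of the same variable $x$. Let $\chi_1,\dots,\chi_M$ be fixed smooth $1$-Lipschitz functions of a second variable $v$, with values in $[0,1]$, that are positive on disjoint sets. Put
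$$g=\nabla\sum_i\chi_i\Lambda^i.$$
By Lemma 5.1, $\|g\|\le C_0$ for a constant $C_0\ge1$. Consider an oracle whose answer at $(v,x)$ is
$$(\text{a vector not depending on the keys})-\nabla\sum_i\chi_i(\Phi^i-\Lambda^i)+(\text{a fresh sample from }Q_g),\tag{4}$$
where $(Q_g)$ is a fixed family of laws. Call the oracle *$\rho$-hiding* if either $\mathrm{TV}(Q_g,Q_{g'})\le\rho$ for all $g,g'$ of norm at most $C_0$, or $\mathrm{KL}(Q_g\|Q_{g'})\le\rho$ for all such $g,g'$.

A node $\nu$ is *hit* if $y_\nu>1/2$ at some query or output point. A tree is *solved* if all children of its root are hit.

**Lemma 5.2 (Progress).** Suppose an algorithm makes $N$ queries to a $\rho$-hiding oracle and outputs $S$ points. Let $q=(N+S)e^{-\ell/(32R^2)}$. The expected number of solved trees is at most
$$2\rho N(2/m)^H+3Mm^Hq.$$

Both lemmas are proved in Appendix B.

### 5.2 Proof of Theorem 1.5(b)

Let $P=2\sup b'$, and note that $P\ge4$.

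**Lemma 5.3 (Indistinguishable Gradients).** There are $M\ge\frac12\alpha^{-c/\eta^2}$ vectors $\mu_j$ of norm $2P$, at mutual distances at least $2P$, with the following property. For each $j$ there are independent random vectors $z_j,\xi_j$ such that
$$\mathbf Ez_j=0,\qquad\mathbf E\|z_j\|^2\le\sigma_0^2/2,\qquad\Pr[\xi_j=0]\ge\alpha,$$
and the law of $z_j+\xi_j-\mu_j$ does not depend on $j$.

*Proof.* If $\sigma_0<4P$, then $1/\eta\le C$. Take $M=\lfloor1/\alpha\rfloor$ orthogonal vectors. Let $z_j=0$ and $\xi_j=\mu_j-\mu_I$, with $I$ uniform in $[M]$.

Otherwise let $\theta=8P^2/\sigma_0^2\le1/2$ and $k=\lfloor\log(1/\alpha)/(2\theta)\rfloor$. If $k=0$, take $M=1$ and no noise. If $k\ge1$, greedy packing and Hoeffding's inequality give $M\ge e^{k/8}$ vectors $\mu_j\in\{\pm2P/\sqrt k\}^k$, any two of which differ in at least $k/4$ coordinates.

Let $Z,Z'$ be independent vectors with independent $\mathrm{Ber}(\theta)$ coordinates. Writing $\odot$ for the coordinatewise product, put
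$$z_j=\mu_j-\theta^{-1}\mu_j\odot Z,\qquad\xi_j=\theta^{-1}\mu_j\odot Z'.$$
Then $\mathbf E\|z_j\|^2\le4P^2/\theta=\sigma_0^2/2$ and $\Pr[\xi_j=0]=(1-\theta)^k\ge e^{-2\theta k}\ge\alpha$. Finally, $z_j+\xi_j-\mu_j=\theta^{-1}\mu_j\odot(Z'-Z)$, and the coordinates of $Z'-Z$ are independent and symmetric. ∎

Take $H=1$, $m=\lfloor cT\rfloor$ and $D=r_1^2=Km$. Let $\chi_i(v)=1-b(\|v/D-\mu_i\|^2/P^2)$. These functions are positive on disjoint sets, and they satisfy $\|\nabla\chi_i\|\le1/D$ and $\|\nabla^2\chi_i\|\le C/D^2$. Define
$$f_j(v,x)=\frac{\|v\|^2}{2D}-\langle\mu_j,v\rangle+\frac{\|x\|^2}2-\sum_{i=1}^M\chi_i(v)\Phi^i(x).$$
By Lemma 5.1, $f_j$ is coercive and $C$-smooth, and its initial gap is at most $(2P^2+1)D$. So (2) holds if the constant in the definition of $m$ is small.

Suppose $\|\nabla f_j(v,x)\|<1$. The gradient in $v$ gives $\|v/D-\mu_j\|<2$, so $\chi_j(v)=1$. The gradient in $x$ is then $x-\nabla\Phi^j(x)$. By Lemma 5.1, outputting this point solves tree $j$.

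Let $p=\min\{1,2C_0^2/\sigma_0^2\}\le C\eta^2$, and let $\zeta\sim\mathrm{Ber}(p)$ be independent of $z_j,\xi_j$. We use the oblivious noise $(\xi_j,0)$ and, with $\gamma=(\zeta,z_j)$, the random function
$$f_j(\gamma;v,x)=f_j(v,x)-(\zeta/p-1)\sum_i\chi_i(v)\Lambda^i(x)+\langle z_j,v\rangle.$$
Its gradient is unbiased and has variance at most $C_0^2(1-p)/p+\sigma_0^2/2\le\sigma_0^2$. The oracle has the form (4), where $Q_g$ is the law of
$$-\zeta g/p+(z_j+\xi_j-\mu_j,\,0).$$
Thus it is $p$-hiding in total variation, and the law of its answers does not depend on $j$.

Draw $j$ uniformly. It is independent of the keys and of the whole run of the algorithm. Each output point has $\chi_j=1$ for at most one $j$, so $2/3\le S/M$.

For the query bound we may assume $N\le mM/p$. Choose $\ell$ so large that $3mq\le1/3$. Lemma 5.2 gives
$$\frac23\le\Pr[\text{tree }j\text{ is solved}]\le\frac{4pN}{mM}+\frac13.$$
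Hence $N\ge mM/(12p)\ge cT\eta^{-2}\alpha^{-c/\eta^2}$. ∎

### 5.3 Proof of the Lower Bound in Theorem 1.6

Theorem 1.5(b) with $\alpha=1$ gives the lower bound $cT/\eta^2$ with $\xi=0$, which is an admissible symmetric noise. It remains to prove the term $T(1-\alpha)/(\alpha\eta^4)$, up to the stated loss. We may assume $\alpha<1$ and $N\le T/(\alpha\eta^4)$.

Use one tree, with $\chi_1=1$ and no variable $v$. Let $f(x)=\|x\|^2/2-\Phi(x)$, and choose
$$H=\lceil\sqrt{\log T}\rceil,\qquad m=\big\lfloor(cT/H)^{1/H}/K\big\rfloor,\qquad\ell=\lceil C\log(T/(\alpha\eta))\rceil.$$
For large $T$ we have $m\ge2$ and $3m^Hq\le1/3$, and (2) holds by Lemma 5.1. Moreover,
$$(m/2)^H\ge Te^{-C\sqrt{\log T}},\qquad d=Hm\ell\le e^{C\sqrt{\log T}}\log(e/(\alpha\eta)).$$
For a $\rho$-hiding oracle, Lemmas 5.1 and 5.2 give $N\ge(m/2)^H/(6\rho)$. So it suffices to construct such an oracle with symmetric noise and
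$$\rho\le C\,\alpha\,d^2\eta^4/(1-\alpha).\tag{5}$$

We first use a noise $\xi_0$ with $\Pr[\xi_0=0]\ge\alpha':=\max\{\alpha,1/2\}$. Let $p=C_0^2(d+1)/\sigma_0^2$. If $p>1/2$, take exact gradients and $\xi_0=0$. This oracle is $1$-hiding in total variation, and $1\le Cd^2\eta^4$ in this case.

If $p\le1/2$, let $W=C_0/p$. Take independent $\zeta\sim\mathrm{Ber}(p)$, $G,G'\sim\mathcal N(0,I_d)$, and $J$ with $\Pr[J=j]=\lambda_j:=\alpha'(1-\alpha')^j$ for $j\ge0$. With $\gamma=(\zeta,G)$, set
$$f(\gamma,x)=f(x)-(\zeta/p-1)\Lambda(x)+\zeta W\langle G,x\rangle,\qquad\xi_0=W\sqrt J\,G'.$$
The gradient is unbiased, with variance at most $C_0^2/p+pW^2d=\sigma_0^2$. The oracle has the form (4), where $Q_g$ is the law of $-\zeta g/p+W\sqrt{J+\zeta}\,G$.

Revealing $J+\zeta$ can only increase the divergence. The part of the joint law with $J+\zeta=0$ does not depend on $g$. The part with $J+\zeta=j\ge1$ has density
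$$(1-p)\lambda_j\phi_{j,0}+p\lambda_{j-1}\phi_{j,g},$$
where $\phi_{j,g}$ is the density of $\mathcal N(-g/p,\,jW^2I)$. Since $\int\phi_{j,g}^2/\phi_{j,0}=\exp(\|g\|^2/(jp^2W^2))\le e$, we get
$$\chi^2(Q_g\|Q_{g'})\le\sum_{j\ge1}\frac{p^2\lambda_{j-1}^2}{(1-p)\lambda_j}\int\frac{(\phi_{j,g}-\phi_{j,g'})^2}{\phi_{j,0}}\le\frac{4e\,p^2}{1-\alpha'}.$$

In both cases the oracle is $\rho_0$-hiding with $\rho_0=Cd^2\eta^4/(1-\alpha)$. Finally, let $\xi$ equal $\xi_0$ with probability $\alpha/\alpha'\le2\alpha$, and let it be an independent $\mathcal N(0,VI)$ vector otherwise. Then $\xi$ is symmetric and $\Pr[\xi=0]\ge\alpha$. In the second branch, the divergence tends to zero as $V\to\infty$, uniformly in $g,g'$. By joint convexity of TV and KL, the oracle is $3\alpha\rho_0$-hiding for large $V$. This proves (5). ∎

**Remark 5.4.** An exact gradient oracle is $1$-hiding. Given $\theta\in(0,1)$, fix $m$ with $m/2\ge(Km)^{1-\theta/2}$. Take the largest $H$ allowed by (2), and $\ell=\lceil C\log T\rceil$. Lemmas 5.1 and 5.2 then show that randomized algorithms need $\Omega_\theta(T^{1-\theta})$ exact gradient queries already in dimension $O_\theta(\log^2T)$.

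## 6 Conclusion

Tracking a gradient through oblivious noise has polynomial cost, and Theorem 1.4 gives that cost up to a constant factor. The exponential cost of optimization comes from the ambiguity of the initial gradient. It must be paid in queries as well as in list size.

Two gaps remain. We do not determine the constant in the exponent of Theorem 1.5. The two bounds in Theorem 1.6 differ by a factor $1/\alpha$ and by subpolynomial factors.

## Supplementary Material

**Organization.** Appendix A proves the two claims used in Section 3. Appendix B proves the two lemmas on the tree construction.

## A Useful Lemmas for One-dimensional Location Estimation

*Proof of Claim 3.2.* For all $y,u\in\mathbb R$,
$$(1+y^2)\big(\arctan(y+u)-\arctan y\big)-u=\int_0^u\frac{s^2-2s(y+s)}{1+(y+s)^2}\,ds.$$
The first term of the integrand contributes at most $\pi u^2$ in absolute value. The second contributes at most $u^2/2$, since $2|w|\le1+w^2$ for all $w$. Hence
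$$\arctan(y+u)\le\arctan y+\frac{u+4u^2}{1+y^2}.$$
Apply this at the point $y+8\tau^2$ with $u=z-8\tau^2$. We have
$$\mathbf E[u+4u^2]\le-8\tau^2+4\tau^2+256\tau^4\le0,$$
which gives the upper bound. The lower bound follows because $\arctan$ is odd. ∎

*Proof of Claim 3.3.* Let $\psi(x)$ be $x$ clipped to $[-1,1]$, and write
$$\arctan(\theta-x)-\arctan\theta=\psi(x)A_\theta(x).$$
On $[-1,1]$ we have $A_\theta(x)=-\int_0^1(1+(\theta-sx)^2)^{-1}ds$, which has absolute value and variation at most $1$. Outside $[-1,1]$, its absolute value and total variation are at most $\pi$. The function $A_\theta$ is continuous, so its supremum norm plus its variation is at most $2\pi+1\le8$.

Let $\varepsilon_i$ be independent random signs. By symmetrization, the quantity to be bounded is at most
$$\frac2n\,\mathbf E\sup_\theta\Big|\sum_i\varepsilon_i\psi(X_i)A_\theta(X_i)\Big|.$$
Condition on the samples and label them in increasing order. Summation by parts bounds the supremum by $8\max_k|\sum_{i\le k}\varepsilon_i\psi(X_i)|$. By Doob's $L^2$ inequality, this has conditional expectation at most $16(\sum_i\psi(X_i)^2)^{1/2}$. Jensen's inequality completes the proof. ∎

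## B Properties of the Tree Construction

Call a node $\nu$ *active* at $x$ if every switch $w_i$ on the path from the root to $\nu$ is evaluated inside its set $E_i$. At most one node of each height is active. Where $\nu$ is inactive, both $\omega_\nu$ and $\nabla\omega_\nu$ vanish.

### B.1 Proof of Lemma 5.1

*Values.* We show by induction that $0\le\Phi_\nu\le r_h^2$ and $0\le\Psi_\nu\le7r_h^2$ at height $h$. This is clear for leaves. At height $h+1$, at most one switch is nonzero, so $\Phi_\nu\le r_h^2(m\sup a+7)\le r_{h+1}^2$. The bound on $\Psi_\nu$ follows from $B\le6$.

At most one leaf is active, so $0\le\Lambda\le6$ and $\|\nabla\Lambda\|\le\sup B'+6C_w\sum_hr_h^{-1}\le C$.

*Gradients.* Let $\nu$ have height $h+1$. Treating the variables $y$ as independent, put $\Gamma_{\nu,i}=r_h^{-2}\,\partial\Psi_\nu/\partial y_{\nu i}$. Then
$$\Gamma_{\nu,i}=a'(y_{\nu i})+w_i\,\beta_{\nu i}B'(y_{\nu i})+\sum_l(\partial_iw_l)\frac{\Psi_{\nu l}}{r_h^2}+Km\,B(y_\nu)\frac{\partial\beta_\nu}{\partial y_{\nu i}},\tag{6}$$
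where the last term is absent at the root.

The first, second and fourth terms are nonnegative. They are bounded by constants, since $0\le\partial\beta_\nu/\partial y_{\nu i}\le C/m$. The third term has absolute value at most $7C_w$, and by (3) it vanishes unless $1<y_{\nu i}<3$. Thus $|\Gamma_{\nu,i}|\le C_1$ for a constant $C_1$ that does not depend on $R$. We fix $R=C_1+1$.

Unrolling the recursion writes $\Phi$ as $\sum_\nu\omega_\nu\Psi_\nu$, summed over nodes of height $h+1$, plus terms that involve only blocks above height $h$. These weights $\omega_\nu$ also involve only such blocks. Hence
$$\nabla_{x_{h,i}}\Phi=r_h^2\sum_{\nu\text{ of height }h+1}\omega_\nu\,\Gamma_{\nu,i}\,\nabla_{x_{h,i}}y_{\nu i},\qquad\|\nabla_{x_{h,i}}\Phi\|\le C_1r_h.\tag{7}$$
The same bound applies within each subtree. Since $m\sum_{h'<h}r_{h'}^2\le r_h^2$, we obtain $\|\nabla\Psi_\nu\|\le Cr_h$ for every node of height $h$.

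*Hessians.* Siblings use different blocks. So a function $\phi$ of the $m$ sibling variables at height $h$, viewed as a function of $x$, has gradient and Hessian of norm at most
$$\|\nabla\phi\|/r_h\qquad\text{and}\qquad\big(\|\nabla^2\phi\|+C\|\nabla\phi\|_\infty\big)/r_h^2.$$
It follows that $r_h^2\sum_ia(y_{\nu i})$ has Hessian of norm $O(1)$, and that each switch has gradient $O(1/r_h)$ and Hessian $O(1/r_h^2)$.

For $\phi=\beta_\nu$, we have $\|\nabla\phi\|\le C/\sqrt m$, while $\|\nabla\phi\|_\infty$ and $\|\nabla^2\phi\|$ are at most $C/m$. So $\beta_\nu$ has gradient $O(1/r_{h+1})$ and Hessian $O(1/r_{h+1}^2)$ in $x$, and the same is true of $B(y_\nu)$.

The product rule, the bounds on values and gradients, and the disjointness of the sets $E_i$ now give
$$\|\nabla^2\Psi_\nu\|\le C+\max_i\|\nabla^2\Psi_{\nu i}\|.$$
Leaves have Hessian $O(1)$, so $\|\nabla^2\Phi\|\le CH$.

*Stationary points.* Suppose $\|x-\nabla\Phi(x)\|<1$. By (7), $\|x_{h,i}\|<Rr_h$ for every block, so $\Pi$ acts as the identity near the relevant points. Let $\nu$ have height $h+1$ and $\omega_\nu=1$. Taking the inner product of block $(h,i)$ of $x-\nabla\Phi(x)$ with $u_{\nu i}$ gives
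$$|y_{\nu i}-\Gamma_{\nu,i}|<1/r_h\le1.\tag{8}$$

We prove by induction on the height that $\omega_\nu=1$ implies $y_{\nu i}\ge3$ for all $i$. Suppose not, and let $i$ be the first index with $y_{\nu i}<3$.

- If $y_{\nu i}>1$, then (6) gives $\Gamma_{\nu,i}\ge(7C_w+4)-7C_w=4$.
- If $y_{\nu i}<-1$, then (6) gives $\Gamma_{\nu,i}\ge0$.
- If $|y_{\nu i}|\le1$, then $w_i=1$ and hence $\omega_{\nu i}=1$. Therefore $\beta_{\nu i}=1$, either by the induction hypothesis or because $\nu i$ is a leaf. Now (6) gives $\Gamma_{\nu,i}\ge2$.

Each case contradicts (8). Since $\omega_{\rm root}=1$, the lemma follows. ∎

### B.2 Proof of Lemma 5.2

We first identify the queries whose answers do not depend on a given key. A leaf of tree $i$ counts as active at $(v,x)$ only if also $\chi_i(v)>0$. Thus at most one leaf in the whole forest is active at any point.

**Claim B.1.** Suppose $y_\nu(x)\le1/2$, and replace $u_\nu$ by $0$.

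1. If $\nu$ is internal and at most $m/2$ of its children have $y>1/2$ at $x$, then the law of the answer (4) is unchanged.
2. If $\nu$ is a leaf, then only $g$ can change in (4), and it can change only if $\nu$ is active.

*Proof.* The variable $y_\nu$ occurs in $a(y_\nu)$, in $b(y_\nu)$, in the switches of its family of siblings, and in the term $r_h^2\omega_\nu\beta_\nu B(y_\nu)$ of $\Phi$.

The factors $a(y_\nu)$ and $b(y_\nu)$ have zero value and zero gradient at $x$, both before and after the replacement. Suppose $\nu$ is an $i$-th child. For $l<i$, the switch $w_l$ does not involve $y_\nu$. The switch $w_i$ does not depend on $y_\nu$ in the range $y_\nu<1$, and for $l>i$ the switch $w_l$ vanishes in that range. So only the term containing $B(y_\nu)$ can change its value or gradient at $x$.

In case 1, $\beta_\nu$ and its gradient vanish at $x$. In case 2, the term belongs to $\Lambda$, and its weight vanishes together with its gradient unless $\nu$ is active. ∎

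Treat the output points as $S$ further queries that receive no answer. For a fixed non-root node $\nu$, compare the real experiment with a modified one, in which the oracle uses $0$ in place of $u_\nu$. Hits are measured with the true keys in both experiments.

In the modified experiment, the queries are independent of $u_\nu$. Since $\|\Pi(\cdot)\|\le2R$, Hoeffding's inequality and a union bound show that $\nu$ is hit there with probability at most $q$.

*Internal nodes.* Say that $\nu$ is hit *early* if, at its first hit, at most $m/2$ of its children have been hit by earlier queries. By Claim B.1, all answers before an early hit have the same conditional law in the two experiments. So $\nu$ is hit early with probability at most $q$.

*Leaves.* Let $N_\nu$ be the number of answered queries at which the leaf $\nu$ is active in the real experiment. Then $\sum_\nu N_\nu\le N$. Stop both experiments at the first hit of $\nu$, before that query is answered.

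By Claim B.1, the conditional laws of the answers differ only when $\nu$ is active, and then by at most $\rho$. In the TV case, a step-by-step coupling bounds the total variation between the stopped experiments by $\rho\,\mathbf EN_\nu$. In the KL case, the chain rule bounds their divergence by $\rho\,\mathbf EN_\nu$, and we apply (1). In either case,
$$\Pr[\nu\text{ is hit}]\le2q+2\rho\,\mathbf EN_\nu.$$
The expected number of hit leaves is therefore at most $2Mm^Hq+2\rho N$.

*Counting.* The expected number of trees that contain an early hit is at most $Mm^Hq$. In any other tree, every hit internal node has more than $m/2$ hit children. If such a tree is solved, it has at least $(m/2)^H$ hit leaves. So the expected number of solved trees is at most
$$Mm^Hq+\frac{2Mm^Hq+2\rho N}{(m/2)^H}\le3Mm^Hq+2\rho N(2/m)^H.\qquad∎$$
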